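\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Entropy, horseshoes and chaos in nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary sequences of continuous selfmaps of the interval or of a finite graph, without assuming convergence, equicontinuity or surjectivity. We prove that their Bowen and packing entropies are given by horseshoes, as in Misiurewicz's theorem for a single map. Consequently, positive packing entropy implies distributional chaos DC2, on Cantor sets of almost full entropy. For the usual topological entropy this implication is known to be false. We also find all Peano continua on which positive packing entropy forces DC2, and all those on which it forces Li-Yorke chaos.
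\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\rho)$ is a compact metric space, $I=[0,1]$, and $\mathcal C(X)$ is the set of continuous selfmaps of $X$. A sequence $f_{1,\infty}=\{f_n\}_{n\ge1}$ in $\mathcal C(X)$ is a {\it nonautonomous system}, or just a {\it system}, on $X$. For $0\le t\le n$ put $F_t^n=f_n\circ\cdots\circ f_{t+1}$, where $F_t^t$ is the identity, and write $x_n=F_0^n(x)$.

Points $x,y$ form a {\it Li-Yorke pair} if $\liminf\rho(x_n,y_n)=0<\limsup\rho(x_n,y_n)$. A set is {\it $\delta$-scrambled} if any two of its points form such a pair with the upper limit at least $\delta$. A system with an uncountable $\delta$-scrambled set, for some $\delta>0$, is {\it Li-Yorke chaotic} (LYC). Let $\Phi_{xy}(u)$ and $\Phi^*_{xy}(u)$ be the lower and the upper density of the set $\{n;\ \rho(x_n,y_n)<u\}$. A pair with $\Phi^*_{xy}\equiv1$ is {\it DC2} if $\Phi_{xy}(u)<1$ for some $u>0$, and {\it DC1} if $\Phi_{xy}(u)=0$ for some $u>0$. A system is DC2 if there is an uncountable set in which every two points form a DC2 pair.

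We need three notions of entropy. A set $E$ is {\it $(t,n,\eps)$-small} if $\diam F_t^j(E)\le\eps$ for $t\le j<n$. In particular, every set is $(t,t,\eps)$-small. Let $r_t(Y,n,\eps)$ be the least number of $(t,n,\eps)$-small sets covering $Y$, and put
\begin{gather*}
c_t(Y,\eps)=\limsup_{n\to\infty}\tfrac1n\log r_t(Y,n,\eps),\qquad
p_t(Y,\eps)=\inf\Big\{\sup_i c_t(Y_i,\eps);\ Y\subset\bigcup_iY_i\Big\},\\
W_t^s(Y,\eps)=\inf\Big\{\sum_ie^{-sn_i};\ Y\subset\bigcup_iE_i,\ n_i\ge t,\ E_i\text{ is $(t,n_i,\eps)$-small}\Big\},
\end{gather*}
all covers being countable. The {\it topological entropy} of Kolyada and Snoha \cite{KS}, the {\it packing entropy} and the {\it Bowen entropy} of $Y$ are
\begin{gather*}
h(Y)=\lim_{\eps\to0}c_0(Y,\eps),\qquad h_P(Y)=\lim_{\eps\to0}p_0(Y,\eps),\\
h_B(Y)=\lim_{\eps\to0}\inf\{s>0;\ W_0^s(Y,\eps)=0\}.
\end{gather*}
For the last two see \cite{Bo}, \cite{FH} and, in the nonautonomous setting, \cite{CM}. The usual comparison of packings with covers shows that our $h_P$ agrees with the one defined by packing measures. For $Y=X$ we write $h(f_{1,\infty})$, and so on. We always have $h_B\le h_P\le h$. If $f_n=f$ for all $n$, the three entropies of $X$ are equal to $h(f)$.
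\medskip

For a single map, positive entropy implies LYC \cite{BGKM} and even DC2 \cite{D}. On the interval and on graphs the entropy is explained by horseshoes \cite{M}, \cite{LM}. Much less is known for sequences of maps. \v Stef\'ankov\'a \cite{St} showed that a uniformly convergent sequence of surjective interval maps inherits chaos from its limit, and in this class positive entropy implies chaos. She asked whether $h(f_{1,\infty})>0$ still gives DC2 under pointwise convergence \cite[Problem 2]{St}. It does not. Building on \cite{BO}, Balibrea and Ruck\'a \cite{BR} found a system with $h>0$ which converges pointwise to the identity and whose trajectories are all eventually constant; see also \cite[Lemma 1]{So}. The other positive results known to us need additional structure. There are entropy formulas for piecewise monotone sequences \cite{KMS}, and criteria of chaos which assume covering relations, e.g.\ \cite{SSZ}. For random systems, ergodic theory gives chaos along almost every realization \cite{HL}, \cite{LTZ}.

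We show that in dimension one the classical theorems hold for {\it every} sequence of maps, once $h$ is replaced by $h_P$ or $h_B$. Two sets $H,H'$ are {\it $\delta$-separated on $[t,t')$} if $\dist(F_t^j(H),F_t^j(H'))\ge\delta$ for some $j$ with $t\le j<t'$. A {\it horseshoe} with {\it gap} $\delta>0$ consists of times $0=t_0<t_1<\cdots$, continua $J_k$, and finite nonempty families $\mathcal H_k$ of compact subsets of $J_k$, called {\it branches}, such that for every $k\ge0$
\smallskip

(H1) $F_{t_k}^{t_{k+1}}(H)\supset J_{k+1}$ for each $H\in\mathcal H_k$;

(H2) distinct members of $\mathcal H_k$ are $\delta$-separated on $[t_k,t_{k+1})$.
\smallskip

\noindent It has {\it period} $m$ if $t_k=km$. Put $N_k=\#\mathcal H_k$. The {\it lower} and the {\it upper entropy} of the horseshoe are the lower and the upper limit, as $n\to\infty$, of $\frac1n\sum_{t_{k+1}\le n}\log N_k$.

A {\it Peano continuum} is a nondegenerate locally connected continuum. Its point is {\it singular} if it has no neighborhood which is a finite graph. Thus graphs have no singular point, while the Hawaiian earring and the star with infinitely many beams have one. Our main results are Theorems A and B.

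\begin{thmA}
Let $X$ be a Peano continuum with at most one singular point, and let $f_{1,\infty}$ be any system on $X$. Then $h_B(f_{1,\infty})$ is the supremum of the lower entropies of its horseshoes, and $h_P(f_{1,\infty})$ is the supremum of their upper entropies.

More precisely, if $0<s<h_B(f_{1,\infty})$, then for every sufficiently large $m$ there is a horseshoe of period $m$ with lower entropy greater than $s$. The same holds for $h_P$ and the upper entropy. If $X$ is a graph, the sets $J_k$ and the branches can be taken to be arcs.
\end{thmA}

\begin{thmB}
Let $X$ and $f_{1,\infty}$ be as in Theorem A.

{\rm(i)} If $0<s<h_P(f_{1,\infty})$, then there are $\delta,c>0$ and a Cantor set $S$ with $h_P(S)\ge s$ such that $\Phi^*_{xy}\equiv1$ and $\Phi_{xy}(\delta)\le1-c$ for all distinct $x,y\in S$. In particular, positive packing entropy implies DC2.

{\rm(ii)} If $0<s<h_B(f_{1,\infty})$, then for some $\delta>0$ there is a $\delta$-scrambled Cantor set $S$ with $h_B(S)\ge s$.
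\end{thmB}

The assumption on $X$ cannot be weakened within Peano continua.

\begin{thmC}
Let $X$ be a Peano continuum.

{\rm(i)} Every system on $X$ with positive packing entropy is DC2 if and only if $X$ has at most one singular point.

{\rm(ii)} Every system on $X$ with positive packing entropy is LYC if and only if $X$ has at most countably many singular points.

If the condition in {\rm(i)}, or in {\rm(ii)}, fails, then $X$ carries a pointwise convergent system of surjective maps with positive Bowen entropy and with no DC2 pair, or no Li-Yorke pair, respectively.
\end{thmC}

\noindent{\bf Remarks.} Theorem B applies to every fiber of every triangular map of the square, and not only to the fibers typical for an invariant measure. Theorem A also gives an inheritance result in which the unperturbed system is an arbitrary sequence (Corollary \ref{inherit}). For Li-Yorke chaos, superlinear growth of the number of distinguishable trajectories is already enough (Theorem \ref{LY}).

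The proof in \cite{M} passes to a high iterate and counts how often the images of cylinders cover the members of a fixed partition. Without equicontinuity there is no fixed partition adapted to the iterates. We keep Misiurewicz's idea of following images of cylinders, but we show that these images fall into polynomially many chains ordered by inclusion. From a chain one can extract branches with a common target at only a logarithmic cost, and this works for any monotone set function. Hamming balls are used in the spirit of \cite{D}, and Mycielski's theorem as in \cite{BGKM}.

\section{Proof of Theorem A}

Given a horseshoe, let $\Omega=\prod_k\mathcal H_k$ be the space of {\it itineraries}. A point $x$ {\it follows} $\omega\in\Omega$ if $x_{t_k}\in\omega_k$ for all $k$. By (H1) and compactness, every itinerary is followed by some point. If $x$ and $y$ follow itineraries which differ in the $k$th place, then $\rho(x_j,y_j)\ge\delta$ for some $j\in[t_k,t_{k+1})$.

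\begin{lemma}\label{mass}
Let $\mu$ be a Borel probability on $\Omega$, and let $\mu(n)$ be the largest measure of a cylinder obtained by fixing the coordinates $k$ with $t_{k+1}\le n$. Assume that the itineraries followed by points of $Y$ form a set of positive outer measure. Then
\[
h_B(Y)\ge\liminf_{n\to\infty}-\tfrac1n\log\mu(n),\qquad h_P(Y)\ge\limsup_{n\to\infty}-\tfrac1n\log\mu(n).
\]
In particular, the lower and the upper entropy of a horseshoe are at most $h_B(f_{1,\infty})$ and $h_P(f_{1,\infty})$, respectively.
\end{lemma}

\begin{proof}
The itineraries followed by points of a $(0,n,\delta/2)$-small set lie in one such cylinder. So a bound $\mu(n)\le Ce^{-sn}$ for all $n$ gives $W_0^s(Y,\delta/2)>0$. In any countable cover of $Y$, some member $Y_i$ accounts for a set of itineraries of outer measure $a>0$, and then $r_0(Y_i,n,\delta/2)\ge a/\mu(n)$. For the last statement take the product of the uniform measures.
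\end{proof}

In the rest of this section $X$ is a Peano continuum whose set $\Sigma$ of singular points is at most countable. This set is closed. The open set $X\setminus\Sigma$ is locally a graph, so it has triangulations with edges of arbitrarily small diameter. The boundary in $X$ of an edge is contained in its set of endpoints, and a compact subset of $X\setminus\Sigma$ meets only finitely many edges. By a {\it cell} we mean a closed subset of $X$ with finite boundary.

We use the boundary bumping theorem \cite[Chapter V]{N}: if $A$ is a proper closed subset of a continuum $T$, then every component of $A$ meets the closure of $T\setminus A$.

\begin{lemma}\label{phi}
For every $\eps>0$ there are continuous functions $\varphi_1,\dots,\varphi_d:X\to I$ such that

{\rm(i)} if $\rho(x,y)\ge\eps$, then $|\varphi_a(x)-\varphi_a(y)|=1$ for some $a$;

{\rm(ii)} for $0<u<1$, each set $\varphi_a^{-1}(u)$ is finite and disjoint from $\Sigma$.
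\end{lemma}

\begin{proof}
Let $x\ne y$. Since $\Sigma$ is compact and zero-dimensional, there are disjoint closed sets $A,B$ with $x\in\inte A$, $y\in\inte B$ and $\Sigma\subset\inte A\cup\inte B$. Triangulate $X\setminus\Sigma$ by edges of diameter less than $\frac12\dist(A,B)$. Let $\varphi$ be $0$ at the endpoints of the edges meeting $A$, be $1$ at the other vertices, and be linear on edges. Put $\varphi=0$ on $A\cap\Sigma$ and $\varphi=1$ on $B\cap\Sigma$. Then $\varphi=0$ on $A$ and $\varphi=1$ on $B$, so $\varphi$ is continuous. The edges on which it is not constant lie in the compact set $X\setminus(\inte A\cup\inte B)$, so there are finitely many of them. Finally, finitely many products $\inte A\times\inte B$ cover the compact set $\{(x,y);\ \rho(x,y)\ge\eps\}$.
\end{proof}

For $0<u<v<1$ let $\mathcal P(u,v)$ consist of the nonempty sets
\begin{equation}\label{cells}
\bigcap_{a\le d}\varphi_a^{-1}(I_a),\qquad I_a\in\{[0,u],[u,v],[v,1]\},
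\end{equation}
indexed by the choices of the intervals $I_a$. This is a cover of $X$ by at most $3^d$ cells of diameter at most $\eps$, and each singular point lies in only one of them. If a continuum $J$ is not contained in a cell $P$, then each component of $J\cap P$ contains a boundary point of $P$. Hence there is a number $L(\eps)$ such that
\begin{equation}\label{split}
\text{every continuum in $X$ is a union of at most $L(\eps)$ continua of diameter at most $\eps$.}
\end{equation}

The next lemma contains all the one-dimensional topology that we need.

\begin{lemma}[Nesting lemma]\label{nest}
Let $\mathcal P$ be a finite cover of $X$ by cells. Assume that either

{\rm(a)} $\Gamma$ is a compact subset of $X\setminus\Sigma$, or

{\rm(b)} $\Gamma=X$, $\Sigma=\{p\}$, and $p$ lies in only one cell of $\mathcal P$.

\noindent Then there is a constant $C$ with the following property. Let $J\subset X$ be a continuum, let $g_1,\dots,g_m\in\mathcal C(X)$, and put $G_i^j=g_j\circ\cdots\circ g_{i+1}$. For a word $w=(P_0,\dots,P_{m-1})\in\mathcal P^m$ let
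\[
E(w)=\{x\in J;\ G_0^j(x)\in P_j\text{ for }0\le j<m\}.
\]
Then there is a set of {\rm types} $\tau$, of cardinality at most $Cm$ in case {\rm(a)} and $Cm^3$ in case {\rm(b)}, and there are compact, possibly empty, sets $E(w,\tau)\subset E(w)$ such that

{\rm(i)} for each $w$, the sets $E(w,\tau)$ cover $\{x\in E(w);\ G_0^m(x)\in\Gamma\}$;

{\rm(ii)} for each $\tau$, the nonempty sets $G_0^m(E(w,\tau))$, $w\in\mathcal P^m$, are continua linearly ordered by inclusion;

{\rm(iii)} if $X$ is a graph and $J$ is an arc, each of these continua is an arc or a point, and is the image of an arc or a point contained in $E(w,\tau)$.
\end{lemma}

\begin{proof}
Triangulate $X\setminus\Sigma$. In case (a) let $\mathcal D$ be a finite set of edges covering $\Gamma$. In case (b) let $P_*$ be the cell containing $p$, and let $\mathcal D$ be a finite set of edges covering the other cells. Let $V$ consist of the boundary points of the cells in $\mathcal P$ and the endpoints of the edges in $\mathcal D$. Pick $o\in J$ and put
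\[
Z_0=V\cup\{o\},\qquad Z_j=g_j(Z_{j-1})\cup V\quad(1\le j\le m).
\]
These sets do not depend on $w$, and each has at most $(m+1)\#V+1$ points. They have the following property.
\smallskip

$(*)$ {\it Let $i\le j\le m$, let $T$ be a continuum meeting $Z_i$, and let $Q_i,\dots,Q_j$ be closed sets with boundaries in $V$. If $B$ is a component of the set $A=\{y\in T;\ G_i^l(y)\in Q_l\text{ for }i\le l\le j\}$, then $G_i^j(B)$ meets $Z_j$.}
\smallskip

\noindent This is clear if $A=T$. Otherwise $B$ contains a limit $y$ of points of $T\setminus A$. Infinitely many of these points violate the same condition, so $G_i^l(y)\in\partial Q_l\subset V$ for some $l$. Hence $G_i^j(y)\in Z_j$.

For a word $w$, an index $j\le m$ and an edge $e\in\mathcal D$ put
\[
A(w,j,e)=\{x\in J;\ G_0^i(x)\in P_i\text{ for }i\le\min(j,m-1),\text{ and }G_0^j(x)\in e\}.
\]
Let $z\in Z_j\cap e$ and let $\sigma$ be one of the two directions of $e$. Consider the subarcs of $e$, degenerate ones included, which start at $z$, go in the direction $\sigma$, and are contained in the $G_0^j$-image of a subcontinuum of $A(w,j,e)$. If there is any, then there is a largest one, because the subcontinua of a compact set form a compact space in the Hausdorff metric. Denote it by $T(w,j,e,z,\sigma)$. By $(*)$, the image of each component of $A(w,j,e)$ is a subcontinuum of $e$ containing a point of $Z_j$. Therefore
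\begin{equation}\label{arcs}
G_0^j(A(w,j,e))=\bigcup_{z,\sigma}T(w,j,e,z,\sigma).
\end{equation}
For fixed $j,e,z,\sigma$ and varying $w$, these arcs are linearly ordered by inclusion. Below, $E(w,\tau)$ is empty whenever a set needed for its definition does not exist.

{\it Case} (a). The types are the triples $\tau=(e,z,\sigma)$ with $z\in Z_m\cap e$. With $T=T(w,m,e,z,\sigma)$, let $E(w,\tau)$ be the set of $x\in A(w,m,e)$ such that $G_0^m(x)\in T$. Its image is $T$, and (i) and (ii) follow from \eqref{arcs}. If $J$ is an arc, then some arc or point in $A(w,m,e)$ is mapped into $e$ and covers $T$. A subcontinuum of it is mapped exactly onto $T$, which gives (iii).

{\it Case} (b). Let $w\ne(P_*,\dots,P_*)$, and let $j$ be the last index with $P_j\ne P_*$. Then $P_j$ is covered by $\mathcal D$. For $T=T(w,j,e,z,\sigma)$ put
\[
T^*=G_j^m\big(\{y\in T;\ G_j^l(y)\in P_*\text{ for }j<l<m\}\big).
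\]
Since $T$ contains $z\in Z_j$, property $(*)$ shows that each component of $T^*$ meets $Z_m$. For $z'\in T^*\cap Z_m$ let $T^*(z')$ be the component containing $z'$. For the type $\tau=(j,e,z,\sigma,z')$ put
\[
E(w,\tau)=\{x\in E(w);\ G_0^j(x)\in T,\ G_0^m(x)\in T^*(z')\}.
\]
By \eqref{arcs} these sets cover $E(w)$, and the image of $E(w,\tau)$ is $T^*(z')$. For fixed $\tau$, the continuum $T^*(z')$ increases with $T$, which gives (ii). For the word $w=(P_*,\dots,P_*)$, by $(*)$ the set $G_0^m(E(w))$ has at most $\#Z_m$ components. We give the preimage in $E(w)$ of each of them a new type of its own.
\end{proof}

Different words need not give separated sets, since cells may touch. We deal with this by moving the boundaries of the cells. Recall the standard bound on Hamming balls: for all $q\ge1$ and $\gamma>0$ there is $\theta\in(0,1)$ such that
\begin{equation}\label{hamming}
\sum_{l\le\theta n}\binom nlq^l\le e^{\gamma n}\qquad\text{for all }n\ge1.
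\end{equation}

\begin{lemma}[Selection lemma]\label{select}
Let $X$ have at most one singular point, and let $\eps,\eta>0$. There are $\delta>0$ and $m_0$ such that the following holds for all $m\ge m_0$ and $t\ge0$, with $F=F_t^{t+m}$. Every continuum $J$ has a finite cover $\mathcal E$ by $(t,t+m,\eps)$-small compact subsets with this property. For each monotone set function $W$ with values in $[0,\infty)$, there are a continuum $J'$ and a nonempty finite family $\mathcal H$ of compact subsets of $J$, pairwise $\delta$-separated on $[t,t+m)$, such that $F(H)\supset J'$ for all $H\in\mathcal H$ and
\begin{equation}\label{sel}
\sum_{E\in\mathcal E}W(F(E))\le e^{\eta m}\cdot\#\mathcal H\cdot W(J').
\end{equation}
If $X$ is a graph and $J$ is an arc, then $J'$ and the members of $\mathcal H$ can be taken to be arcs or points.
\end{lemma}

\begin{proof}
Take $\varphi_1,\dots,\varphi_d$ from Lemma \ref{phi}, put $q=3^d$, and choose $\theta$ by \eqref{hamming} for $\gamma=\eta/2$. Fix an integer $R\ge2d/\theta$ and pairwise disjoint intervals $[u_r,v_r]\subset(0,1)$, $1\le r\le R$. Let $\mathcal P_r=\mathcal P(u_r,v_r)$. A cell \eqref{cells} of $\mathcal P_r$ is {\it marginal} if some $I_a$ equals $[u_r,v_r]$, and {\it solid} otherwise. Distinct solid cells of $\mathcal P_r$ are disjoint. Choose $\delta>0$ so that they are at least $\delta$ apart, for every $r$.

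Use the notation of Lemma \ref{nest} with $g_j=f_{t+j}$. A word in $\mathcal P_r^m$ is {\it admissible} if at most $\theta m/2$ of its letters are marginal. Let $x\in J$. Each of the $dm$ numbers $\varphi_a(G_0^j(x))$, $a\le d$, $j<m$, lies in at most one interval $[u_r,v_r]$. So for some $r$ at most $dm/R\le\theta m/2$ of them lie in $[u_r,v_r]$. Thus $J$ is covered by the sets $E(w)$ with $w$ admissible.

Fix $r$. By \eqref{hamming}, we can color the admissible words of $\mathcal P_r^m$ greedily, with at most $e^{\eta m/2}$ colors, so that distinct words of the same color differ in more than $\theta m$ places. At one of these places both letters are solid. Hence the sets $E(w)$ for such words are pairwise $\delta$-separated on $[t,t+m)$.

Apply Lemma \ref{nest} with $\Gamma=X$ to each $\mathcal P_r$, and let $C$ be the largest of the constants. Let $\mathcal E$ be the indexed family of all nonempty sets $E(w,\tau)$ with $w$ admissible. Divide it into classes according to $r$, the color of $w$, and $\tau$. There are at most $Re^{\eta m/2}Cm^3$ classes. A class has at most $q^m$ members. They are pairwise $\delta$-separated, and their images form a chain of continua.

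Now let $W$ be given, and take the class which contributes most to the sum in \eqref{sel}. Number its members $E_1,\dots,E_n$ so that the images $T_i=F(E_i)$ satisfy $T_1\supset\cdots\supset T_n$. Choose $l$ for which $lW(T_l)$ is maximal. Then
\[
\sum_{i\le n}W(T_i)\le lW(T_l)\sum_{i\le n}\frac1i\le(1+m\log q)\,l\,W(T_l).
\]
Put $J'=T_l$ and $\mathcal H=\{E_1,\dots,E_l\}$. Then \eqref{sel} holds as soon as $RCm^3(1+m\log q)\le e^{\eta m/2}$. On a graph, replace each $E_i$ by the arc or point given by Lemma \ref{nest}(iii).
\end{proof}

For the packing entropy we need a suitable set function. Fix $\eps,s>0$. Call $Y$ {\it thin at time $t$} if $p_t(Y,\eps)\le s$, and {\it fat at time $t$} otherwise. Let $r_t^*(Y,n)$ be the least number of $(t,n,\eps)$-small sets which cover $Y$ except for a set thin at time $t$.

\begin{lemma}\label{fat}
{\rm(i)} Points are thin, and so are subsets and countable unions of thin sets.

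{\rm(ii)} If $Y$ is fat at time $t$ and $t'\ge t$, then $F_t^{t'}(Y)$ is fat at time $t'$.

{\rm(iii)} If $Y$ is fat at time $t$ and $m\ge1$, then $r_t^*(Y,Km)>e^{sKm}$ for infinitely many $K$.
\end{lemma}

\begin{proof}
Part (i) is immediate. Part (ii) follows from the inequality
\[
r_t\big((F_t^{t'})^{-1}(D),n,\eps\big)\le r_t(X,t',\eps)\,r_{t'}(D,n,\eps)\qquad(n\ge t').
\]
Suppose that (iii) fails. For each large $K$ remove from $Y$ the exceptional thin set belonging to $r_t^*(Y,Km)$. The rest $Y'$ satisfies $r_t(Y',Km,\eps)\le e^{sKm}$ for all large $K$. As $r_t$ is nondecreasing in $n$, we get $c_t(Y',\eps)\le s$. So $Y$ is thin by (i).
\end{proof}

We construct the horseshoes with additional properties which will give proximality.

\begin{theorem}\label{horse}
Let $X$ have at most one singular point, and let $s>0$. The following holds for every sufficiently large $m$.

{\rm(i)} If $s<h_B(f_{1,\infty})$, there is a horseshoe of period $m$ with lower entropy greater than $s$ and with $\liminf_k\diam J_k=0$.

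{\rm(ii)} If $s<h_P(f_{1,\infty})$, there are a horseshoe of period $m$, a number $s'>s$, and integers $0=k_0<k_1<\cdots$ with $k_{i-1}/k_i\to0$ such that, for all $i\ge1$,
\begin{equation}\label{stages}
\prod_{k_{i-1}\le k<k_i}N_k\ge e^{s'k_im}\qquad\text{and}\qquad J_{k_i}\text{ is $(k_im,\,ik_im,\,1/i)$-small.}
\end{equation}

If $X$ is a graph, these horseshoes can be taken to consist of arcs.
\end{theorem}

\begin{proof}
Choose $s_1$ strictly between $s$ and the entropy in question, and $\eta>0$ with $s'=s_1-\eta>s$. In each part we choose $\eps$ and then take $\delta$ and $m\ge m_0$ from Lemma \ref{select}. We use monotone set functions $W_k$ such that
\begin{equation}\label{subadd}
W_k(J)\le\sum_{E\in\mathcal E}W_{k+1}\big(F_{km}^{(k+1)m}(E)\big)
\end{equation}
for every finite cover $\mathcal E$ of $J$ by $(km,(k+1)m,\eps)$-small sets. Given $J_k$, Lemma \ref{select} with $W=W_{k+1}$ then provides branches $\mathcal H_k$ and a continuum $J'$, covered by all of them, with
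\begin{equation}\label{step}
W_k(J_k)\le e^{\eta m}N_kW_{k+1}(J').
\end{equation}
Any subcontinuum of $J'$ can serve as $J_{k+1}$.

(i) Choose $\eps$ with $W_0^{s_1}(X,\eps)>0$, and put $W_k=W_{km}^{s_1}(\cdot,\eps)$. If $E$ is $(km,(k+1)m,\eps)$-small and $D$ is $((k+1)m,n,\eps)$-small, then the preimage of $D$ in $E$ is $(km,n,\eps)$-small. This gives \eqref{subadd}. Moreover, $W_k$ is subadditive, and $W_k\le e^{-s_1km}$ since every set is $(km,km,\eps)$-small.

Fix integers $0<l_1<l_2<\cdots$ so sparse that $\sum_{l_i\le k}\log L(1/i)=o(k)$, with $L$ from \eqref{split}. Start with $J_0=X$ and apply \eqref{step} repeatedly. If $k+1=l_i$, use \eqref{split} to choose $J_{k+1}\subset J'$ of diameter at most $1/i$ with $W_{k+1}(J_{k+1})\ge W_{k+1}(J')/L(1/i)$. Otherwise put $J_{k+1}=J'$. Then
\[
0<W_0(J_0)\le e^{\eta km+o(k)}N_0\cdots N_{k-1}W_k(J_k)\le e^{-s'km+o(k)}N_0\cdots N_{k-1}.
\]
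So the lower entropy is at least $s'$.

(ii) Choose $\eps$ with $p_0(X,\eps)>s_1$, and understand thin and fat with respect to $\eps$ and $s_1$. The set $J_0=X$ is fat at time $0$. Assume that the horseshoe is defined up to $J_a$, where $a=k_{i-1}$, and that $J_a$ is fat at time $am$. By Lemma \ref{fat}(iii) there is $K>ia$ with $r^*_{am}(J_a,Km)>e^{s_1Km}$. For $a\le k\le K$ put $W_k=r^*_{km}(\cdot,Km)$. Inequality \eqref{subadd} holds as in (i), because finite unions and preimages of thin sets are thin. Apply \eqref{step} for $k=a,\dots,K-1$, each time continuing with $J'$ itself. For the last continuum $J'$ we get
\[
e^{s_1Km}<e^{\eta Km}N_a\cdots N_{K-1}W_K(J').
\]
The function $W_K$ is $1$ on the sets fat at time $Km$ and $0$ on the thin ones. Hence $J'$ is fat and $N_a\cdots N_{K-1}\ge e^{s'Km}$. By \eqref{split}, $J'$ contains fat continua of arbitrarily small diameter. By uniform continuity, one of them is $(Km,iKm,1/i)$-small. Take it for $J_K$ and put $k_i=K$.

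On a graph, start instead with an edge $J_0$ which has positive $W_0$, or is fat. In both constructions $W_k(J_k)>0$, while $W_k$ vanishes on points. So the sets $J_k$, and hence the branches, are arcs.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Lemma \ref{mass} with Theorem \ref{horse}. If the entropy is zero, the supremum is attained by the trivial horseshoe formed by one trajectory.
\end{proof}

\section{Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem B]
We use the horseshoes from Theorem \ref{horse}. By (H2), the numbers $N_k$ are bounded by $Q=M^m$, where $M$ is the cardinality of a finite cover of $X$ by sets of diameter less than $\delta$.

In each part we find a compact set $\Omega'\subset\Omega$ and a nonatomic probability $\mu$ on it such that points following distinct itineraries from $\Omega'$ form pairs of the required kind. The set $S$ is then obtained as follows. The points which follow some itinerary form a compact set, and the itinerary map from this set onto $\Omega$ is continuous. So it has a Borel right inverse. By Lusin's theorem, this inverse is continuous on a Cantor set $\Omega''\subset\Omega'$ of positive measure. The image $S$ of $\Omega''$ is a Cantor set to which Lemma \ref{mass} applies.

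(i) Any two points $x,y$ which follow itineraries are in $J_{k_i}$ at time $k_im$. By \eqref{stages}, $\rho(x_j,y_j)\le1/i$ for $k_im\le j<ik_im$. Hence $\Phi^*_{xy}\equiv1$.

Take $\gamma>0$ with $s'-\gamma>s$, and choose $\theta$ by \eqref{hamming} for $q=Q$. Call the coordinates $k_{i-1}\le k<k_i$ of an itinerary its {\it $i$th block}, and the earlier coordinates the {\it history} of this block. Let $C_i$ be a maximal set of $i$th blocks any two of which differ in more than $\theta k_i$ places. By \eqref{hamming} and \eqref{stages}, $\#C_i\ge e^{(s'-\gamma)k_im}$. The number of histories is at most $Q^{k_{i-1}}=e^{o(k_i)}$. So for all $i\ge i_0$, with $i_0$ large, we can assign to the histories pairwise disjoint subsets of $C_i$, each with $\lceil e^{sk_im}\rceil$ elements.

Fix one history of the $i_0$th block. Let $\Omega'$ consist of its extensions in which the $i$th block belongs to the subset assigned to its history, for every $i\ge i_0$. Let $\mu$ choose each of these blocks uniformly from the assigned subset. Then $\mu(k_im)\le e^{-sk_im}$, so $\mu$ is nonatomic and $h_P(S)\ge s$.

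Two distinct elements of $\Omega'$ have different histories from some $i$ on. So their $i$th blocks are different elements of $C_i$, for all large $i$. The corresponding points satisfy $\rho(x_j,y_j)\ge\delta$ for more than $\theta k_i$ times $j<k_im$. Thus $\Phi_{xy}(\delta)\le1-\theta/m$.

(ii) Since $\liminf\diam J_k=0$, any two points which follow itineraries satisfy $\liminf\rho(x_n,y_n)=0$. Choose an infinite set $D$ of density zero such that $N_l\ge2$ for $l\in D$. To each $l\in D$ assign a pair $(k,H)$ with $k\notin D$ and $H\in\mathcal H_k$, using every such pair infinitely often. Also fix two distinct branches $H_l^0,H_l^1\in\mathcal H_l$. Let $\Omega'$ consist of the itineraries $\omega$ such that, for all $l\in D$, we have $\omega_l=H_l^1$ if $\omega_k=H$, and $\omega_l=H_l^0$ otherwise.

Distinct elements of $\Omega'$ differ in infinitely many places, so the corresponding points satisfy $\limsup\rho(x_n,y_n)\ge\delta$. Let $\mu$ choose the coordinates outside $D$ independently and uniformly. As $N_k\le Q$ and $D$ has density zero, $\mu(km)\le e^{o(k)}/(N_0\cdots N_{k-1})$. So $\mu$ is nonatomic and $h_B(S)\ge s$.
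\end{proof}

Misiurewicz deduced from his theorem that the entropy of interval maps is lower semicontinuous. Here is the nonautonomous counterpart.

\begin{corollary}\label{inherit}
Let $f_{1,\infty}$ be a system on $I$ and let $0<s<h_P(f_{1,\infty})$. There are numbers $\eps_n>0$ such that every system $g_{1,\infty}$ with $\|f_n-g_n\|_\infty<\eps_n$ for all $n$ satisfies $h_P(g_{1,\infty})>s$, and hence is DC2. The same is true with $h_B$ in place of $h_P$.
\end{corollary}

\begin{proof}
Take a horseshoe of intervals whose upper (or lower) entropy exceeds $s$, and an integer $M\ge3$. Divide the indices $k$ into consecutive groups, closing a group as soon as the product $N$ of its numbers $N_k$ reaches $M$. By pulling intervals back, a group $a\le k<b$ yields $N$ subintervals of $J_a$ which are pairwise $\delta$-separated on $[t_a,t_b)$ and whose images at time $t_b$ cover $J_b$. Discard the leftmost and the rightmost one, and let $J'_a$ be the convex hull of the others. It lies strictly between the endpoints of $J_a$.

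The covering of $J'_b$, and the separation with $\delta/2$ in place of $\delta$, survive small perturbations of the finitely many maps belonging to the group. This determines the numbers $\eps_n$, and gives a horseshoe for $g_{1,\infty}$ with $N-2$ branches for each group. We have $\log(N-2)\ge\kappa\log N$, where $\kappa=\log(M-2)/\log M$, and an unfinished group contributes less than $\log M$. So the entropies of the new horseshoe are at least $\kappa$ times those of the old one. Take $M$ large and use Lemma \ref{mass}.
\end{proof}

We turn to Li-Yorke chaos. The hypothesis of the next theorem holds whenever $h_P(f_{1,\infty})>0$.

\begin{theorem}\label{LY}
Let $X$ be a Peano continuum whose set $\Sigma$ of singular points is at most countable. Assume that, for some $\eps>0$, $X$ is not a countable union of sets $Y$ with $r_0(Y,n,\eps)=O(n)$. Then the system is LYC.
\end{theorem}

\begin{proof}
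In this proof a set is {\it thin at time $t$} if it is a countable union of sets $Y$ with $r_t(Y,n,\eps)=O(n)$. Fat sets and $r_t^*$ are defined accordingly. The proof of Lemma \ref{fat} gives its parts (i) and (ii) again, and shows that $r_t^*(Y,n)/n$ is unbounded if $Y$ is fat at time $t$.

Let $K$ be the complement of the union of all open sets thin at time $0$. This union is thin by the Lindel\"of property. So $K$ is a nonempty compact set, and each of its nonempty relatively open subsets $U$ is fat. In particular, $K$ has no isolated point, and
\begin{equation}\label{sens}
\diam F_0^n(U)>\eps\quad\text{for infinitely many }n,
\end{equation}
since otherwise $r_0(U,n,\eps)$ would be bounded. Let $\mathcal U$ be a countable base of $K$ consisting of nonempty sets. By the diagonal method, choose $n_i\to\infty$ such that, for each $U\in\mathcal U$, the closures of the sets $F_0^{n_i}(U)$ converge in the Hausdorff metric to a set $\Lambda(U)$.
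\smallskip

{\it Case 1. Every $\Lambda(U)$ meets $\Sigma$.} For $p\in\Sigma$ let $K_p$ be the set of $x\in K$ such that $p\in\Lambda(U)$ whenever $x\in U\in\mathcal U$. These sets are closed. They cover $K$, since for each $x$ the compact sets $\Lambda(U)\cap\Sigma$ with $x\in U$ have the finite intersection property. By Baire's theorem, some $K_p$ contains a set $U_0\in\mathcal U$. The closure $K'$ of $U_0$ is perfect.

Each nonempty relatively open subset of $K'$ contains some $U\in\mathcal U$ with $U\subset U_0$, and then $p\in\Lambda(U)$. Hence, for each $l\ge1$, the pairs with $\rho(x_n,y_n)<1/l$ for some $n>l$ form a dense open subset of $K'\times K'$. By \eqref{sens}, so do the pairs with $\rho(x_n,y_n)>\eps/2$ for some $n>l$. By Mycielski's theorem \cite{My}, a residual subset of the square of a perfect compact metric space contains all pairs of distinct points of some Cantor set. We obtain an $\eps/2$-scrambled Cantor set.
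\smallskip

{\it Case 2. Some $\Lambda(U)$ misses $\Sigma$.} Then there is a compact set $\Gamma\subset X\setminus\Sigma$ containing $F_0^{n_i}(U)$ for all large $i$. Let $\mathcal P$ be a finite cover by cells of diameter at most $\eps/5$, and let $C$ be given by Lemma \ref{nest}(a). Call a continuum $J$ {\it good at time $t$} if $J\cap F_0^t(U)$ is fat at time $t$. Thus $X$ is good at time $0$.

Let $J$ be good at time $t$, and put $Y=J\cap F_0^t(U)$. Choose $m\ge1$ with $r_t^*(Y,t+m)>Cm$, and then a large $t'=n_i\ge t+m$. Apply Lemma \ref{nest} to the maps $g_j=f_{t+j}$ for $j<m$ and $g_m=F_{t+m-1}^{t'}$. Since $G_0^m=F_t^{t'}$ maps $Y$ into $\Gamma$, the sets $E(w,\tau)$ cover $Y$. They are $(t,t+m,\eps/5)$-small.

Consider those sets $E(w,\tau)$ whose intersection with $Y$ is fat. They cover $Y$ except for a thin set. Choose among them a maximal family which is pairwise $\eps/5$-separated on $[t,t+m)$. Each of the considered sets fails to be separated from some member of the family, and the union of those attached in this way to one member is $(t,t+m,\eps)$-small. So the family has more than $Cm$ members, and two of them, $H$ and $H'$, have the same type. We may assume that $J'=F_t^{t'}(H')\subset F_t^{t'}(H)$. The continuum $J'$ contains the fat set $F_t^{t'}(H'\cap Y)\subset F_0^{t'}(U)$, so it is good at time $t'$. By \eqref{split} it contains good continua of arbitrarily small diameter.

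Repeating this step, we get a horseshoe with gap $\eps/5$, with $N_k=2$ for all $k$, and with $\diam J_k\to0$. Take an uncountable set of itineraries any two of which differ in infinitely many places, and one point following each of them. These points form an $\eps/5$-scrambled set.
\end{proof}

It remains to construct the counterexamples. Near a singular point there is room for any number of dead ends. Trajectories with different pasts can be kept in different dead ends, so that they never merge.

\begin{lemma}\label{realize}
Let $X$ be a Peano continuum, $C$ a compact nowhere dense set of its singular points, and $p\in C$. Let $\pi_n:\{0,1\}^n\to C$, $n\ge1$, be arbitrary maps. For $w\in\{0,1\}^{\mathbb N}$ write $\pi_n(w)=\pi_n(w_1\dots w_n)$. There is a system of surjective maps on $X$, converging pointwise to the constant map $p$, such that

{\rm(i)} for each $w$ there is a point $x$ with $\rho(x_n,\pi_n(w))\le1/n$ for all $n\ge1$;

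{\rm(ii)} for each $x$, either $x_n\to p$, or $\rho(x_n,\pi_n(w))\to0$ for some $w$.
\end{lemma}

\begin{proof}
Let $L_n=\{0,1\}^n\cup\{*_n\}$ and $\pi_n(*_n)=p$. We first find, for fixed $n$ and all $v\in L_n$, points $u_v\notin C$ with $\rho(u_v,\pi_n(v))<1/(2n)$, and arcs $\alpha_v$ from $p$ to $u_v$, such that $u_v\notin\alpha_{v'}$ for $v'\ne v$.

Start with a finite tree in $X$ containing $\pi_n(L_n)$, and treat the labels $v$ one by one. Let $T$ be the current tree. Take a small arcwise connected open neighborhood $O$ of $\pi_n(v)$ which misses the points $u_{v'}$ already chosen. Since $\pi_n(v)$ is singular, $T$ is not a neighborhood of it. So the open set $O\setminus T$ is nonempty, and it contains a point $u_v\notin C$. Follow an arc in $O$ from $u_v$ to $\pi_n(v)$ until it first meets $T$, and add this part to $T$. At the end, the points $u_v$ are distinct endpoints of a finite tree containing $p$. Let $\alpha_v$ be the arc of this tree from $p$ to $u_v$.

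Choose pairwise disjoint closed balls $B_v$, $v\in L_n$, with centers $u_v$ and radii less than $1/(2n)$, such that $B_v$ misses $C$ and all $\alpha_{v'}$ with $v'\in L_n\setminus\{v\}$. Let $\chi_v:X\to I$ be continuous, equal to $1$ at $u_v$ and to $0$ outside $B_v$. Let $\beta_v:I\to X$ be a path starting at $p$, with image $\alpha_{v0}\cup\alpha_{v1}$ if $v$ is a word, and with image $X$ if $v=*_n$. Let $f_1$ be the identity. For $n\ge1$ put
\[
f_{n+1}=\beta_v\circ\chi_v\ \text{ on }B_v\ \ (v\in L_n),\qquad f_{n+1}=p\ \text{ elsewhere}.
\]
These maps are continuous and surjective. The balls of level $n$ miss $C$ and lie within $1/n$ of it. So each point belongs to only finitely many balls, and $f_n\to p$ pointwise.

For a word $v$ of length $n$ we have $f_{n+1}(\alpha_v\cap B_v)=\alpha_{v0}\cup\alpha_{v1}$, and (i) follows by compactness. If some $x_n$, $n\ge1$, lies in no ball of level $n$, the trajectory then stays at $p$. Otherwise $x_n\in B_{v_n}$ with $v_n\in L_n$, for all $n\ge1$. If $v_n$ is a word, then $x_{n+1}\in\alpha_{v_n0}\cup\alpha_{v_n1}$, so $v_{n+1}$ is $v_n0$ or $v_n1$. Hence either $v_n=*_n$ for all $n$, or $v_n$ is an initial segment of one sequence $w$ for all large $n$. This gives (ii).
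\end{proof}

\begin{proof}[Proof of Theorem C]
The conditions are sufficient by Theorem B(i) and Theorem \ref{LY}. For necessity we apply Lemma \ref{realize}, noting that finite sets and Cantor sets are nowhere dense in $X$.

(i) Let $p_0\ne p_1$ be singular points, $C=\{p_0,p_1\}$ and $p=p_0$. For $l\ge1$ write $l=2^{i-1}l'$ with $l'$ odd, and put
\[
\pi_{3l-2}(w)=p_{w_{3l-2}},\qquad\pi_{3l-1}(w)=p_{w_i},\qquad\pi_{3l}(w)=p_1.
\]
If $w_i\ne w'_i$, the sequences $\pi_n(w)$ and $\pi_n(w')$ differ on a set of density $2^{-i}/3$. Each of them also differs from the constant sequence $p$ at all multiples of $3$. So any two trajectories are either asymptotic, or more than $\rho(p_0,p_1)/2$ apart on a set of times of positive lower density. In neither case do they form a DC2 pair.

For each $w$ choose a point as in Lemma \ref{realize}(i). For small $\eps$, the chosen points lying in one $(0,n,\eps)$-small set have the same symbols $w_j$ for all $j<n$ with $j\equiv1\pmod3$, apart from a bounded number of initial ones. The corresponding sequences $w$ lie in a set of uniform Bernoulli measure $O(2^{-n/3})$. As in Lemma \ref{mass}, $h_B(f_{1,\infty})\ge\frac13\log2$.

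(ii) An uncountable compact set of singular points contains a Cantor set $C_0$ and a point $p\notin C_0$. Let $C=C_0\cup\{p\}$, let $\psi:\{0,1\}^{\mathbb N}\to C_0$ be a homeomorphism, and put
\[
\pi_n(w)=\psi(w_n,w_1,w_2,\dots,w_{n-1},0,0,\dots).
\]
If $w_i\ne w'_i$, then for all $n>i$ the arguments of $\psi$ differ in the place $i+1$. So $\liminf\rho(\pi_n(w),\pi_n(w'))>0$. Also $\rho(\pi_n(w),p)\ge\dist(C_0,p)>0$. Therefore trajectories which are not asymptotic satisfy $\liminf\rho(x_n,y_n)>0$, and there is no Li-Yorke pair. The first coordinate shows $w_n$ at time $n$, so $h_B(f_{1,\infty})\ge\log2$ as before.
\end{proof}

\section{Concluding remarks}

In the example from \cite{BR} every trajectory is eventually constant, so its packing entropy is zero although $h>0$. Such a difference cannot occur if each nondegenerate subinterval of $I$ is mapped onto $I$ by some $F_0^t$. Indeed, in any countable cover of $I$ some member is dense in an interval, so it has the same value of $c_0(\cdot,\eps)$ as $I$. Thus $h=h_P$, and for these systems Theorem B answers the question from \cite{St} affirmatively with the original entropy, without any convergence assumption.

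For a single interval map, positive entropy implies DC1 \cite{ScSm}. Theorem B cannot be improved in this way. Let $g\in\mathcal C(I)$ fix each point of $[1/2,1]$ and map $[0,1/2]$ onto itself with three full laps. Put $f_{2k-1}(x)=(g(x))^k$ and $f_{2k}(x)=x^{1/k}$. Then $F_0^{2k}$ is the $k$th iterate of $g$, so $h_B(f_{1,\infty})>0$. But along odd times each trajectory starting in $[0,1)$ tends to $0$, and it stays away from the fixed point $1$ at all times. So there is no DC1 pair.

On a general compact space, even uniform convergence does not help. On $\{0,1\}^{\mathbb N}\times\{0,1\}^{\mathbb N}$ let
\[
f_n(u,v)=(u_2u_3\dots,\ v_1\dots v_{2n-1}u_1v_{2n}v_{2n+1}\dots).
\]
These homeomorphisms converge uniformly to the product of the shift and the identity, and $h_B(f_{1,\infty})\ge\log2$. The second coordinate of the trajectory of $(u,v)$ tends to $v_1u_1v_2u_2\dots$, so there is no Li-Yorke pair.

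The systems built in Lemma \ref{realize} are neither equicontinuous nor invertible. This leaves two questions open.
\smallskip

{\it Problem 1.} On which Peano continua is every equicontinuous system with positive packing entropy DC2?
\smallskip

{\it Problem 2.} Let $f_n$ be diffeomorphisms of a compact surface such that the sequences $f_n$ and $f_n^{-1}$ are bounded in every $C^r$ norm. Does $h_B(f_{1,\infty})>0$ imply Li-Yorke chaos?

\end{document}
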